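# Spectral norm posterior contraction for covariance matrices under non-conjugate priors in growing dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Zhou (2016) asked whether the posterior of an unstructured $q\times q$ covariance matrix contracts in spectral norm at the optimal rate $\sqrt{q/n}$ under a general non-conjugate prior. We prove that it does, throughout the range $q=o(n)$, whenever the prior is stable under small random rank-one perturbations. This covers Gaussian priors on the precision matrix, on the matrix logarithm and on the Cholesky factor. We obtain the same rate for the singular reference prior of Yang and Berger, with no condition on the true eigenvalues. For the LKJ prior we show that the posterior concentrates at the solution of a nonlinear matrix equation. It is consistent in relative spectral norm if and only if $q$ times the largest eigenvalue of the true correlation matrix is $o(n)$. Under a common factor it is therefore inconsistent once $q$ is of order $\sqrt n$.

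## 1 Introduction

The inverse Wishart (IW) prior for a normal covariance matrix is convenient but inflexible, and many alternatives are in use. These include the reference prior (Yang and Berger, 1994), the shrinkage inverse Wishart prior (Berger, Sun and Song, 2020), and Gaussian priors on the matrix logarithm (Leonard and Hsu, 1992) or on the Cholesky factor (Daniels and Pourahmadi, 2002). The separation strategy of Barnard, McCulloch and Meng (2000) treats variances and correlations independently. It is usually combined with the LKJ distribution of Lewandowski, Kurowicka and Joe (2009).

With $n$ observations in dimension $q$ and bounded true eigenvalues, one would like to have

$$\Pi\big(\|\Sigma-\Sigma_0\|\le M\sqrt{q/n}\mid Y\big)\to1 \tag{1.1}$$

in probability. The usual prior mass and testing method controls the Frobenius norm, and so needs $q^2=o(n)$. Gao and Zhou (2016, Section 5.5) state (1.1) for a general non-conjugate prior as an open problem.

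The results known to us in the full range $q=o(n)$ use Wishart structure. Gao and Zhou (2016) and Lee and Lee (2018) treat the conjugate prior. Sarkar, Khare and Ghosh (2025) treat conditionally conjugate scale mixtures of IW priors under bounded eigenvalues. Kim, Lee, Park and Lee (2025) study the leading eigenstructure of spiked models under a generalized shrinkage IW prior. The LKJ prior is known to concentrate near zero correlations in high dimensions (Alvarez, Niemi and Simpson, 2014; Hansen, 2026), but we know of no contraction theory for its posterior.

We answer the question of Gao and Zhou with a finite-sample bound that holds for every data set (Theorem 4.1). Its only requirement is that a random rank-one perturbation should not inflate the prior too much. The reference prior has an infinite density wherever two eigenvalues meet and needs a separate argument (Theorem 4.2). Together these results give (1.1) for a broad class of priors (Theorem 4.3). The LKJ prior also satisfies (1.1) under bounded eigenvalues, but can fail badly without them. Theorems 5.1 and 5.2 determine exactly when it fails and where the posterior goes.

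Two ideas in the proofs have precedents. Hoffmann, Rousseau and Schmidt-Hieber (2015) handle non-intrinsic losses by mapping distant parts of the parameter space to parts with higher likelihood, and we use a Markov kernel for this purpose. For the LKJ prior we use two devices from Sarkar, Khare and Ghosh (2025). We condition on a diagonal mixing matrix, and we bound a posterior tail by a ratio of one-dimensional integrals after discarding a monotone factor.

Section 2 introduces the model and Section 3 the priors. Section 4 gives the contraction theorems and Section 5 the results for the LKJ prior. Proofs are in Section 6, and Section 7 concludes.

*Notation.* We write $\|\cdot\|$ for the spectral norm, $\|\cdot\|_F$ for the Frobenius norm, $|A|$ for the determinant and $\preceq$ for the Loewner order. The diagonal part of $\Sigma$ is $D(\Sigma)$ and its correlation matrix is $R(\Sigma)$. Prior densities are taken with respect to the invariant measure $\mu(d\Sigma)=|\Sigma|^{-(q+1)/2}d\Sigma$. We put $\epsilon=\epsilon_n=\sqrt{q/n}$. The constant $C$ does not depend on $n$ or $q$ and may change between occurrences.

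## 2 Preliminaries and model formulation

The working model is that $y_1,\dots,y_n$ are i.i.d. $N_q(0,\Sigma)$, with $q\le n$. Put $S=n^{-1}\sum y_iy_i^T$. The likelihood is

$$\mathcal L(\Sigma)=|\Sigma|^{-n/2}\exp\{-\tfrac n2\operatorname{tr}(S\Sigma^{-1})\}.$$

We measure error by the complete metric of Thompson (1963),

$$d(A,B)=\min\{r\ge 0: e^{-r}A\preceq B\preceq e^rA\}.$$

Since $\|\Sigma-\Sigma_0\|\le(e^{d(\Sigma,\Sigma_0)}-1)\|\Sigma_0\|$, contraction in $d$ implies (1.1) when $\|\Sigma_0\|$ is bounded. The same holds for inverses.

**Definition 2.1.** A positive function $f$ is *rank-one $L$-Lipschitz* if, for all $\Sigma\succ0$ and $v\in\mathbb R^q$,

$$|\log f(\Sigma+vv^T)-\log f(\Sigma)|\le L\log(1+v^T\Sigma^{-1}v).$$

The logarithm on the right is the increase in $\log|\Sigma|$. The property is preserved by congruence transformations and by mixtures, and the constants add under products.

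**Definition 2.2.** Let $v$ be uniform on the ball $\{|v|^2\le\epsilon\}$. Let $Q^\pm(\Sigma,\cdot)$ be the law of $\Sigma^{1/2}(I+vv^T)^{\pm1}\Sigma^{1/2}$, and put $Q=(Q^++Q^-)/2$. A possibly improper prior $\Pi$ is *$K$-stable* if $\Pi Q\le e^K\Pi$ as measures.

Under the true distribution the $y_i$ are i.i.d. with mean zero and covariance $\Sigma_0=\Sigma_{0n}$. They need not be Gaussian.

**Definition 2.3.** The posterior *contracts at rate* $r_n$ if, for some constant $M$, $\Pi(d(\Sigma,\Sigma_0)>Mr_n\mid Y)\to0$ in probability. It is *consistent* if it contracts at some rate $r_n\to0$.

## 3 Prior and posterior distributions

### 3.1 Priors with a rank-one Lipschitz base

**Lemma 3.1.** *If $f$ is rank-one $L$-Lipschitz, then $f\,d\mu$ is $L\epsilon$-stable. Its posterior is proper if $S\succ0$ and $L<(n-q+1)/2$.*

*Proof.* The measure $\mu$ is the image of Haar measure on $GL_q(\mathbb R)$ under $g\mapsto gg^T$. A step of $Q^\pm$ lifts to $g\mapsto g(I+vv^T)^{\pm1/2}$, so right invariance gives $\mu Q=\mu$. Every step $\Sigma\to\Sigma'$ satisfies $f(\Sigma)\le e^{L\epsilon}f(\Sigma')$, which proves stability.

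In terms of the eigenvalues of $\Sigma$, we have $f(\Sigma)\le f(I)\prod\max(\lambda_i,1/\lambda_i)^L$. This bound is integrable against $\mathcal L\,d\mu$ for the stated $L$. ∎

Each of the following priors has the form $\varphi\,f\,d\mu$, where $f$ is rank-one Lipschitz with $L=O(q)$. The Gaussian priors below have independent centered coordinates with a fixed variance.

(a) *Gaussian priors on $\Omega=\Sigma^{-1}$.* Lebesgue measure on $\Omega$ has $f=|\Sigma|^{-(q+1)/2}$. The non-conjugate example of Gao and Zhou takes $\varphi=e^{-\|\Omega\|_F^2/2}$, truncated to a set where $\|\Omega\|$ and $\|\Sigma\|$ are bounded.

(b) *Gaussian priors on $\log\Sigma$.* Let $a_i$ be the ordered log-eigenvalues. Lebesgue measure on $\log\Sigma$ has

$$f\propto\prod_{i<j}\frac{a_i-a_j}{\sinh\{(a_i-a_j)/2\}}.$$

The logarithm of each factor is $\frac12$-Lipschitz in $a_i-a_j$. A rank-one update raises every $a_i$, and the increases sum to that of $\log|\Sigma|$. Hence $L=(q-1)/2$.

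(c) *Cholesky priors.* Write $\Omega=U^T\operatorname{diag}(\gamma)^{-1}U$ with $U$ unit lower triangular, and give $U$ and $\log\gamma$ Gaussian priors. Lebesgue measure in these coordinates has $f=\prod\gamma_i^{\,i-(q+1)/2}$. The $\gamma_i$ are successive conditional variances, so they increase under rank-one updates, and their product is $|\Sigma|$. Again $L=(q-1)/2$.

(d) *Matrix-$F$ priors* (Mulder and Pericchi, 2018). Here $\varphi=1$ and $f=|\Sigma|^{\nu_1/2}|\Psi+\Sigma|^{-(\nu_1+\nu_2)/2}$, with $q-1<\nu_1,\nu_2=O(q)$. One can take $L=\max(\nu_1,\nu_2)/2$, also after mixing over $\Psi$ with an arbitrary distribution.

### 3.2 The reference prior

The Yang–Berger prior $\Pi_{\rm ref}$ has Lebesgue density $|\Sigma|^{-1}\prod_{i<j}|\lambda_i-\lambda_j|^{-1}$. Equivalently, the log-eigenvalues have Lebesgue measure and the eigenvectors have Haar measure. Its posterior is proper whenever $S\succ0$.

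The shrinkage IW prior with scalar scale matrix is $\varphi\,d\Pi_{\rm ref}$ with $\varphi=\prod\lambda_i^{-\alpha}e^{-\beta/\lambda_i}$. We take $\alpha,\beta>0$ fixed.

### 3.3 The LKJ prior

Here $R=R(\Sigma)$ has Lebesgue density proportional to $|R|^{\eta-1}$, where $\eta>0$. The choice $\eta=1$ is the uniform distribution. The $\log\Sigma_{ii}$ are independent of each other and of $R$, with possibly improper densities $h_i$.

Up to a constant, $d\mu=|R|^{-(q+1)/2}dR\prod d\log\Sigma_{ii}$. The prior density is therefore

$$|R(\Sigma)|^{\nu/2}\prod_ih_i(\log\Sigma_{ii}),\qquad \nu=q+2\eta-1. \tag{3.1}$$

We assume that each $\log h_i$ is $\kappa$-Lipschitz. This includes flat, half-Cauchy and half-$t$ priors on the standard deviations. Since $v_i^2\le\Sigma_{ii}\,v^T\Sigma^{-1}v$, the product $\prod h_i$ is rank-one $\kappa q$-Lipschitz.

### 3.4 Posterior distributions

The LKJ prior is connected to Wishart distributions with diagonal scale (Wang, Wu and Chu, 2018). We use this connection in the following form, which is checked by multiplying densities.

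**Lemma 3.2.** *Let $m=n-\nu$. Given $\Sigma$ from the LKJ posterior, let $\Lambda$ be diagonal with independent entries $\Lambda_i\sim\chi^2_\nu/\Sigma_{ii}$. Then the conditional density of $\Sigma$ given $(\Lambda,Y)$ is proportional to*

$$|\Sigma|^{-m/2}\exp\{-\tfrac12\operatorname{tr}(\Lambda\Sigma+nS\Sigma^{-1})\}\prod_ih_i(\log\Sigma_{ii}).$$

## 4 Posterior contraction rates for $\Sigma$

We begin with two finite-sample results, which assume nothing about how the data were generated. Put

$$\zeta(\Sigma)=\|\Sigma^{-1/2}S\Sigma^{-1/2}-I\|.$$

**Theorem 4.1 (Stable priors).** *Let $S\succ0$, and let $\Pi$ be $K$-stable with a proper posterior. Then*

$$E\big[\exp\{\sqrt{nq}\,\zeta(\Sigma)/12\}\mid Y\big]\le e^{K+4q}.$$

**Theorem 4.2 (Reference prior).** *There is an absolute constant $C$ such that, under $\Pi_{\rm ref}$, for all $n\ge\max(q,64)$ and all $S\succ0$,*

$$E\big[\exp\{\sqrt{nq}\,\zeta(\Sigma)/24\}\mid Y\big]\le e^{Cq}.$$

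The asymptotic result uses three assumptions.

**Assumption 1.** $q=q_n\to\infty$ and $q=o(n)$.

**Assumption 2.** The sub-Gaussian norm of $\Sigma_0^{-1/2}y_1$ is bounded in $n$.

By Theorem 5.39 of Vershynin (2012), these two assumptions give a constant $M_1$ such that

$$P\{d(S,\Sigma_0)\le M_1\epsilon_n\}\to1. \tag{4.1}$$

**Assumption 3.** The prior is $\varphi\,d\Pi_0$. The base $\Pi_0$ is either $\Pi_{\rm ref}$ or an $O(q)$-stable prior with proper posterior. For some fixed $c_0>0$,

$$0<\sup\varphi\le e^{Cq}\inf\{\varphi(\Sigma):d(\Sigma,\Sigma_0)\le c_0\}<\infty.$$

The reference prior and the priors in (d) satisfy this for every $\Sigma_0$. The priors in (a)–(c) and the shrinkage IW prior satisfy it when the eigenvalues of $\Sigma_0$ are bounded away from $0$ and $\infty$. Indeed, $\|\Omega\|_F^2$, $\|\log\Sigma\|_F^2$, $\|U\|_F^2$ and $\sum\log^2\gamma_i$ are then $O(q)$ near $\Sigma_0$. In (a) the truncation set must contain the $c_0$-ball.

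**Theorem 4.3 (Contraction under non-conjugate priors).** *Under Assumptions 1–3, the posterior contracts at rate $\sqrt{q/n}$. In particular, (1.1) holds if $\|\Sigma_0\|$ is bounded.*

This rate is minimax (see Lee and Lee, 2018). By Lemma 3.1, the theorem allows a rank-one Lipschitz base with $L=O(\sqrt{nq})$. That order cannot be increased: the density $|\Sigma|^{-L}$ gives an IW posterior concentrated near $S/(1+2L/n)$.

*Remark.* In multi-response regression with $p$ linearly independent predictors and a flat prior on the coefficients, the marginal posterior of $\Sigma$ has the same form. One replaces $n$ by $n-p$ and $S$ by the residual covariance matrix. Theorems 4.1, 4.2 and 5.1 then apply without change.

## 5 Consistency and inconsistency under the LKJ prior

The density (3.1) is rank-one Lipschitz with a constant of order $q^2$. The results below show that a force of this size really acts on the posterior.

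Let $\tau=\nu/n<1$. For $S\succ0$, the equation

$$(1-\tau)\Sigma+\tau\,\Sigma D(\Sigma)^{-1}\Sigma=S \tag{5.1}$$

has a unique positive definite solution $T(S)$, as shown in Section 6.4.

**Theorem 5.1 (Location of the LKJ posterior).** *Let $S\succ0$ and $m=n-\nu>0$. If $42\sqrt{q/m}+24\kappa q/m\le r\le1/6$, then*

$$\Pi\big(d(\Sigma,T(S))>8r\mid Y\big)\le2e^{-mr^2/40}.$$

**Theorem 5.2 (Sharp threshold).** *Suppose that Assumptions 1 and 2 hold, $\eta=O(q)$ and $\kappa=O(1)$. Put $b_n=\nu\|R(\Sigma_0)\|/n$. The following hold with posterior probability tending to one, in probability.*

*(i) $d(\Sigma,T(\Sigma_0))\le M\epsilon_n$ for a constant $M$.*

*(ii) If $b_n\to0$, then $|d(\Sigma,\Sigma_0)-b_n|\le M(\epsilon_n+b_n^2)$ for a constant $M$.*

*(iii) If $\liminf b_n>0$, then $d(\Sigma,\Sigma_0)>\omega$ for a constant $\omega>0$.*

*(iv) Let $\Sigma_0=(1-\rho)I+\rho\mathbf 1\mathbf 1^T$ with $\rho\in(0,1)$ fixed, and let $\nu q/n\to\gamma\in[0,\infty]$. Then, uniformly over entries, all correlations are $\rho_*+o(1)$ and all variances are $(1-\rho)/(1-\rho_*)+o(1)$. Here $\rho_*=0$ if $\gamma=\infty$, and otherwise $\rho_*\in(0,\rho]$ solves*

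$$\frac{\rho_*(1+\gamma\rho_*)}{1-\rho_*}=\frac{\rho}{1-\rho}.$$

Thus the posterior is consistent if and only if $q\|R(\Sigma_0)\|=o(n)$. It contracts at rate $\sqrt{q/n}$ if and only if $\|R(\Sigma_0)\|=O(\sqrt{n/q})$. Under a common factor, $\|R(\Sigma_0)\|$ has order $q$, and these conditions become $q=o(n^{1/2})$ and $q=O(n^{1/3})$.

For an illustration, take $q=100$, $n=1000$, $\eta=1$ and $\rho=0.5$. Then $T(\Sigma_0)$ has correlations $0.23$ and variances $0.66$, where the true values are $0.5$ and $1$.

*Remark.* The separation strategy can be repaired. Let $R$ be the correlation matrix of a matrix-$F$ variable with $\Psi=I$ and $\nu_1=\nu_2=q+1$, and keep the same $h_i$. If $f$ is the density in (d), the new prior has density proportional to

$$\prod_i h_i(\log\Sigma_{ii})\int f(\Delta\Sigma\Delta)\prod_i \frac{d\Delta_{ii}}{\Delta_{ii}},$$

where $\Delta$ ranges over positive diagonal matrices. This is rank-one $O(q)$-Lipschitz, so Theorem 4.3 applies for every $\Sigma_0$.

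## 6 Proofs of the theorems from Sections 4 and 5

We first prove four technical lemmas.

**Lemma 6.1.** *Let $H$ be convex and twice continuously differentiable on $[0,t_0]$, with $\max H''\le7\min H''$. Then, for an absolute constant $C$,*

$$\int_0^{t_0}t^{-1/2}e^{H(t)}dt\le C\sup_{t\le t_0}t^{1/2}e^{H(t)}.$$

*Proof.* Let $t_1$ minimize $H$. The integral over $[t_1,t_0]$ is at most $2t_0^{1/2}e^{H(t_0)}$. The integral over $[t_1/2,t_1]$ is at most $\log2$ times the supremum.

If $t_1>0$, put $\beta=-H'(t_1/2)$. Then $\beta\ge(t_1/2)\min H''$, so $-H'(0)\le8\beta$. Hence $H(0)-8\beta t\le H(t)\le H(0)-\beta t$ on $[0,t_1/2]$. With $t_2=\min(t_1/2,1/\beta)$, the integral over this last interval is at most $2t_2^{1/2}e^{H(0)}\le2e^8t_2^{1/2}e^{H(t_2)}$. ∎

**Lemma 6.2.** *Let $m>0$, $A\succeq0$ and $B\succ0$. The equation $mF+FAF=B$ has a unique solution $F=F(A,B)\succ0$. For $\Omega\succ0$,*

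$$\Omega B\Omega-m\Omega\succeq A\ \Rightarrow\ \Omega\succeq F^{-1},\qquad \Omega B\Omega-m\Omega\preceq A\ \Rightarrow\ \Omega\preceq F^{-1}.$$

*Moreover, $d(F(A,B),F(A',B'))\le\frac12d(A,A')+d(B,B')$ for $A,A'\succ0$.*

*Proof.* By congruence we may take $B=I$ in the first two claims. Then $F^{-1}=\frac m2I+(A+\frac{m^2}4I)^{1/2}$. Both implications follow from operator monotonicity of the square root, applied to $(\Omega-\frac m2I)^2$. In the first, note that $\Omega\succeq mI$.

Now let $\Omega=F(A,B)^{-1}$ and $x\ge1$. If $A'\succeq A/x$, then $\Omega/\sqrt x$ satisfies the second hypothesis for $(A',B)$. If $B'\preceq xB$, then $\Omega/x$ satisfies it for $(A,B')$. These two facts give the last claim. ∎

For $w=1$, the next density is a matrix generalized inverse Gaussian. The Riccati equation for its mode appears in Fazayeli and Banerjee (2016).

**Lemma 6.3.** *Let $\Sigma$ have density proportional to*

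$$|\Sigma|^{-m/2}\exp\{-\tfrac12\operatorname{tr}(A\Sigma+B\Sigma^{-1})\}\,w(\Sigma),$$

*where $w$ is rank-one $L$-Lipschitz. If $42\sqrt{q/m}+24L/m\le r\le1$, then $P\{d(\Sigma,F(A,B))>r\}\le e^{-mr^2/12}$.*

*Proof.* Put $X=F^{-1/2}\Sigma F^{-1/2}$ and $N=F^{1/2}AF^{1/2}$. By the equation for $F$, the density of $X$ is proportional to

$$|X|^{-m/2}\exp\{-\tfrac m2\operatorname{tr}X^{-1}-\tfrac12\operatorname{tr}N(X+X^{-1})\}\,\tilde w(X),$$

with $\tilde w$ rank-one $L$-Lipschitz.

Write $X=\sum e^{t_j}u_ju_j^T$ with the eigenvalues in random order. Given the eigenvectors and $t_2,\dots,t_q$, the Lebesgue density $p(t)$ of $t_1$ is proportional to

$$e^{-m(t+e^{-t}-1)/2}\,V(t)\,e^{-(u_1^TNu_1)\cosh t}\,\tilde w,\qquad V(t)=\prod_{j\ge2}|\sinh\{(t-t_j)/2\}|.$$

Let $\theta=\sqrt{q/m}$ and $|t|\ge r$. We bound $p(t)$ by comparing each factor with its values at $s\in[-\theta,\theta]$. The $\cosh$ factor is smaller at $t$ than at $s$, so it can be discarded. The factor $\tilde w$ changes by at most $e^{2L|t|}$. Also $s+e^{-s}-1\le\theta^2$ and $t+e^{-t}-1\ge r|t|/3$.

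To compare $V$, note that for every real $z$,

$$\frac1{2\theta}\int_{-\theta}^\theta\log|s-z|\,ds\ge\log\frac{\theta+|z|}{2e},\qquad |t-z|\le\frac{|t|}\theta(\theta+|z|).$$

The function $\log\{\sinh(x/2)/x\}$ is $\frac12$-Lipschitz. Jensen's inequality therefore gives

$$V(t)\le(2e|t|/\theta)^qe^{q|t|}\,\bar V\le e^{3m\theta|t|}\,\bar V,$$

where $\bar V$ is the average of $V$ over $[-\theta,\theta]$. Since $m\theta^2/2\le m\theta|t|/2$, we obtain

$$p(t)\le\frac1{2\theta}\exp\{(3.5m\theta+2L-mr/6)|t|\}\le\frac1{2\theta}e^{-mr|t|/12}.$$

Integrating over $|t|>r$ and summing over the $q$ eigenvalues gives $(12\theta/r)e^{-mr^2/12}\le e^{-mr^2/12}$. ∎

**Lemma 6.4.** *Fix $\Sigma$, let $\Lambda$ be as in Lemma 3.2, and put $\bar\Lambda=\nu D(\Sigma)^{-1}$. If $42\sqrt{q/m}\le r\le1$, then with probability at least $1-e^{-mr^2/40}$,*

$$\pm(\Lambda-\bar\Lambda)\preceq r(\bar\Lambda+m\Sigma^{-1}).$$

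*Proof.* Let $W=\bar\Lambda+m\Sigma^{-1}$. For a unit vector $x$, put $c_i=\bar\Lambda_i(W^{-1/2}x)_i^2$. Since $W\succeq\bar\Lambda$, we have $\sum c_i\le1$. Since $W^{-1}\preceq\Sigma/m$, we have $c_i\le\nu/m$. Now

$$Z=x^TW^{-1/2}(\Lambda-\bar\Lambda)W^{-1/2}x=\sum_i c_i(\chi^2_{\nu,i}-\nu)/\nu.$$

For $|s|\le1/4$ we have $\log Ee^{s(\chi^2_\nu-\nu)}\le2\nu s^2$. Hence $\log Ee^{sZ}\le2s^2/m$ for $|s|\le m/4$. Taking $s=\pm mr/8$ gives $P(|Z|>r/2)\le2e^{-mr^2/32}$.

A $\frac14$-net of the sphere with at most $9^q$ points determines the norm of a symmetric matrix within a factor $2$. The result follows because $2\cdot9^q\le e^{mr^2/600}$. ∎

### 6.1 Proof of Theorem 4.1

If a Markov kernel $P$ satisfies $\Pi P\le e^K\Pi$, then

$$E\Big[\frac{P\mathcal L(\Sigma)}{\mathcal L(\Sigma)}\,\Big|\,Y\Big]=\frac{\int\mathcal L\,d(\Pi P)}{\int\mathcal L\,d\Pi}\le e^K. \tag{6.1}$$

It remains to bound $Q\mathcal L/\mathcal L$ from below. Put $N=\Sigma^{-1/2}S\Sigma^{-1/2}-I$, and let $u_0$ be a unit eigenvector of $N$ with eigenvalue $\pm\zeta$. Consider the step $Q^\pm$ with this sign. With $u=v/|v|$ and $e^t=(1+|v|^2)^{\pm1}$,

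$$\log\frac{\mathcal L(\Sigma')}{\mathcal L(\Sigma)}=\frac n2\big\{(1-e^{-t})\,u^TNu-(t+e^{-t}-1)\big\}.$$

With probability $8^{-q}$, the vector $v$ lies within $\sqrt\epsilon/8$ of $\frac78\sqrt\epsilon\,u_0$. On this event $|v|^2\ge\epsilon/2$ and $(u^Tu_0)^2\ge48/49$. It follows that $\pm u^TNu\ge\zeta/2$ and $\pm(1-e^{-t})\ge\epsilon/3$. Also $t+e^{-t}-1\le\epsilon^2$. Therefore

$$\frac{Q\mathcal L(\Sigma)}{\mathcal L(\Sigma)}\ge\tfrac12\,8^{-q}\exp\Big\{\frac{n\epsilon\zeta}{12}-\frac{n\epsilon^2}2\Big\}\ge\exp\Big\{\frac{\sqrt{nq}\,\zeta}{12}-4q\Big\}. \tag{6.2}$$

Combining (6.1) and (6.2) proves the theorem. ∎

### 6.2 Proof of Theorem 4.2

Put $\delta=\epsilon/q\le 1$. For log-eigenvalues $a_1>\dots>a_q$, let $g_i=a_i-a_{i+1}$, with $g_0=g_q=\infty$. Define

$$\hat g_i=\min(g_i,\delta),\qquad G(a)=\prod_{i=1}^q\big(1+|\log(\hat g_i/\hat g_{i-1})|\big).$$

We first show that

$$\Pi_{\rm ref}Q\le C^q\,G\,\Pi_{\rm ref}, \tag{6.3}$$

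and then remove $G$ by a small perturbation of the eigenvalues. Inversion of $\Sigma$ preserves $\Pi_{\rm ref}$ and $G$ and interchanges $Q^+$ with $Q^-$. So it suffices to prove (6.3) for $Q^+$. Both sides are orthogonally invariant, so only eigenvalues need be considered.

*Step 1: the transition density.* Suppose a step takes eigenvalues $x_i=e^{b_i}$ to $\lambda_i=e^{a_i}$. They interlace: $\lambda_1>x_1>\dots>\lambda_q>x_q$. Put $\mathsf p(x)=\prod_j(x-\lambda_j)$, and let $w_i=v_i^2$ in the eigenbasis of $\Sigma$. The determinant formula for a rank-one update gives

$$x_iw_i=\frac{|\mathsf p(x_i)|}{\prod_{l\ne i}|x_i-x_l|},\qquad 1+\sum_i w_i=e^{\sigma},\qquad\sigma=\sum_i(a_i-b_i).$$

For fixed $x$, this is a bijection between interlacing $\lambda$ and $w\in(0,\infty)^q$. Also $\partial\log w_i/\partial a_j=\lambda_j/(\lambda_j-x_i)$.

Let $\omega_q$ be the volume of the ball in Definition 2.2. The density of $a$ given $b$ is then $k(b,a)\mathbf 1\{\sum w_i\le\epsilon\}$, where

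$$k(b,a)=\omega_q^{-1}\prod_iw_i^{1/2}\,\Big|\det\Big(\frac{\lambda_j}{\lambda_j-x_i}\Big)\Big|=c(a)\prod_i\{x_i|\mathsf p(x_i)|\}^{-1/2}. \tag{6.4}$$

The second equality follows from Cauchy's determinant formula, and $c(a)$ does not depend on $b$. This is a form of the Dixon–Anderson density (see Forrester, 2010, Chapter 4).

On the support of the step, $\sigma\le\epsilon=q\delta$. Hence the density of $\Pi_{\rm ref}Q^+$ with respect to $\Pi_{\rm ref}$ is at most

$$e^{3q}\int k(b,a)\,e^{-3\sigma/\delta}\,db, \tag{6.5}$$

where the integral is over all $b$ interlacing $a$.

*Step 2: a pointwise bound.* The ball contains a cube of side $2\sqrt{\epsilon/q}$, so $\omega_q\ge(\epsilon/q)^{q/2}$. By the arithmetic–geometric mean inequality,

$$\omega_q^{-1}\prod_i w_i^{1/2}\le\Big(\frac{e^\sigma-1}\epsilon\Big)^{q/2}\le\Big(\frac{\sigma e^\sigma}\epsilon\Big)^{q/2}\le e^{\sigma/\delta}.$$

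Next put $r_i(s)=(\lambda_i-s)/(x_i-s)$. This function is increasing and at least $1$ for $s<x_i$. Cauchy's formula can be written as

$$\Big|\det\Big(\frac1{\lambda_j-x_i}\Big)\Big|=\prod_i\frac1{\lambda_i-x_i}\prod_{j>i}\frac{r_i(\lambda_j)}{r_i(x_j)}.$$

Since $\lambda_{j+1}<x_j$, the inner product is at most $r_i(\lambda_{i+1})$ for $i<q$. The $i$th factor is therefore at most $(\lambda_i-x_i)^{-1}+(x_i-\lambda_{i+1})^{-1}$, with the second term absent for $i=q$.

Put $t_i=a_i-b_i\in(0,g_i)$ and $\ell_i(t)=\min(t,g_i-t,\delta)$. Using $(1-e^{-s})^{-1}\le1+1/s$, we bound the determinant in (6.4) by $\prod_i4e^{t_i}/\ell_i(t_i)$. Thus

$$k(b,a)\le4^q\prod_i\frac{e^{2t_i/\delta}}{\ell_i(t_i)}.$$

For $x=\lambda_ie^{-t}$, define

$$\psi_i(t)=e^{-2t/\delta}\{x|\mathsf p(x)|\}^{-1/2},\qquad B_i=\sup_{0<t<g_i}\psi_i(t)\ell_i(t).$$

The $t_i$ range over a product of intervals, and (6.4) is a product. Taking suprema one coordinate at a time gives

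$$c(a)\prod_iB_i\le4^q. \tag{6.6}$$

*Step 3: integration.* The quantity (6.5) equals

$$e^{3q}c(a)\prod_i\int_0^{g_i}\psi_i(t)e^{-t/\delta}dt.$$

Fix $i$, and put $t_0=\frac12\min(\hat g_{i-1},\hat g_i)$. On $(0,t_0)$ we have $\ell_i(t)=t$. Up to a factor between two absolute constants, $\psi_i(t)=t^{-1/2}e^{H(t)}$ there, where

$$H(t)=\text{an affine function}-\tfrac12\sum_{j\ne i}\log|\sinh\{(a_i-t-a_j)/2\}|.$$

On this interval each distance $|a_i-t-a_j|$ changes by at most a factor $2$ and by at most $1/2$. Each term $\frac18\sinh^{-2}\{(a_i-t-a_j)/2\}$ of $H''$ therefore changes by a factor at most $4e^{1/2}<7$. By Lemma 6.1, this interval contributes at most $CB_i$.

For $i<q$, the same argument applies at the other end, on $g_i-t<z_0=\frac12\min(\hat g_i,\hat g_{i+1})$.

On the remaining interval we use $\psi_i\le B_i/\ell_i$. Its contribution is at most

$$B_i\{1+\log(\hat g_i/t_0)+\log(\hat g_i/z_0)\},$$

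with the last term absent for $i=q$. Altogether, with the last factor again absent for $i=q$,

$$\int_0^{g_i}\psi_ie^{-t/\delta}dt\le CB_i\Big(1+\log^+\frac{\hat g_i}{\hat g_{i-1}}\Big)\Big(1+\log^+\frac{\hat g_i}{\hat g_{i+1}}\Big).$$

Multiplying over $i$ and using (6.6) proves (6.3).

*Step 4: removing $G$.* Let the kernel $J$ keep the eigenvectors and add independent variables $\xi_i$ with density $\delta^{-1}e^{-2|\xi|/\delta}$ to the log-eigenvalues. We claim that

$$\sup_aE\,G(a+\xi)\le C^q, \tag{6.7}$$

where $G$ is evaluated after sorting.

Condition on the sorting permutation and on the points of even rank. The points of odd rank are then independent, and each lies in the interval between its neighbours. Let $l$ be the smaller of $\delta$ and the length of this interval. The log-density of the point is $(2/\delta)$-Lipschitz, so its density is at most $e^2/l$.

Each of the two adjacent truncated gaps is at most $l$, and is below $le^{-s}$ with probability at most $e^{2-s}$. The corresponding factor of $G$ thus has a bounded conditional second moment. The same holds with odd and even interchanged, and the Cauchy–Schwarz inequality gives (6.7).

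Since $\xi$ is symmetric, (6.3) and (6.7) imply $\Pi_{\rm ref}QJ\le C^q\Pi_{\rm ref}$.

Finally, $E\xi_i=0$ and $Ee^{-\xi_i}\le1+\delta^2/3$. Jensen's inequality gives

$$J\mathcal L(\Sigma')\ge\mathcal L(\Sigma')\exp\{-n\delta^2\operatorname{tr}(S\Sigma'^{-1})/6\}.$$

After a step of $Q$ from $\Sigma$, we have $\operatorname{tr}(S\Sigma'^{-1})\le2q(1+\zeta(\Sigma))$. Also $n\delta^2=1/q$. By (6.2) and $nq\ge64$,

$$\frac{QJ\mathcal L}{\mathcal L}\ge e^{-(1+\zeta)/3}\,\frac{Q\mathcal L}{\mathcal L}\ge\exp\Big\{\frac{\sqrt{nq}\,\zeta}{24}-5q\Big\}.$$

Applying (6.1) with $P=QJ$ completes the proof. ∎

### 6.3 Proof of Theorem 4.3

Work on the event in (4.1), and let $E_M=\{d(\Sigma,\Sigma_0)>M\epsilon\}$ with $M>M_1$. We have $\zeta(\Sigma)\ge1-e^{-d(\Sigma,S)}$. So, for large $n$, $\zeta\ge(M-M_1)\epsilon/2$ on $E_M$. Theorem 4.1 or 4.2 and Markov's inequality give

$$\Pi_0(E_M\mid Y)\le\exp\{Cq-(M-M_1)q/48\}.$$

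For a large fixed $M$, the $c_0$-ball about $\Sigma_0$ therefore has $\Pi_0$-posterior probability at least $1/2$ eventually. By Assumption 3,

$$\Pi(E_M\mid Y)\le2e^{Cq}\,\Pi_0(E_M\mid Y).$$

This tends to zero if $M$ is large enough. ∎

### 6.4 Proof of Theorem 5.1

Put $\Phi_S(\Sigma)=F(\nu D(\Sigma)^{-1},nS)$. The solutions of (5.1) are exactly the fixed points of $\Phi_S$. Taking diagonal parts does not increase $d$, so Lemma 6.2 gives

$$d(\Phi_S(\Sigma),\Phi_{S'}(\Sigma'))\le\tfrac12d(\Sigma,\Sigma')+d(S,S').$$

By the contraction principle, $T(S)$ exists and is unique. The same inequality yields

$$d(\Sigma,T(S))\le2d(\Sigma,\Phi_S(\Sigma)),\qquad d(T(S),T(S'))\le2d(S,S'). \tag{6.8}$$

The posterior is proper by Lemma 3.1 and $|R|\le1$. Draw $(\Sigma,\Lambda)$ as in Lemma 3.2, and put $\Omega_1=F(\Lambda,nS)^{-1}$. Apply Lemma 6.3 given $\Lambda$, and Lemma 6.4 given $\Sigma$. Outside an event of probability at most $2e^{-mr^2/40}$, we have $d(\Sigma,\Omega_1^{-1})\le r$ and

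$$(1-r)\bar\Lambda\preceq\Lambda+re^rm\Omega_1,\qquad(1+r)\bar\Lambda\succeq\Lambda-re^rm\Omega_1. \tag{6.9}$$

The equation for $\Omega_1$ shows that, for $x>0$,

$$(x\Omega_1)(nS)(x\Omega_1)-m\,x\Omega_1=x^2\Lambda+(x^2-x)m\Omega_1.$$

Since $r\le1/6$, (6.9) shows that the right side is $\succeq\bar\Lambda$ for $x=1+2r$, and $\preceq\bar\Lambda$ for $x=1-2r$. By Lemma 6.2,

$$(1-2r)\Omega_1\preceq\Phi_S(\Sigma)^{-1}\preceq(1+2r)\Omega_1.$$

Hence $d(\Sigma,\Phi_S(\Sigma))\le r+3r$, and (6.8) completes the proof. ∎

### 6.5 Proof of Theorem 5.2

Part (i) follows from Theorem 5.1 with $r$ a large multiple of $\epsilon_n$, together with (4.1) and (6.8).

Let $\Sigma_*=T(\Sigma_0)$, $R_*=R(\Sigma_*)$ and $b_*=\tau\|R_*\|$. By (5.1), the eigenvalues of $\Sigma_*^{-1}\Sigma_0$ are $1-\tau+\tau\lambda_j(R_*)$. Consequently,

$$\log(1-\tau+b_*)\le d(\Sigma_*,\Sigma_0)\le\max\{\log(1+b_*),-\log(1-\tau)\}, \tag{6.10}$$

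and $(1-\tau)\Sigma_*\preceq\Sigma_0\preceq(1+b_*)\Sigma_*$.

The norm $\|R(\Sigma)\|$ is the least $\lambda$ such that $\Sigma\preceq\lambda D(\Sigma)$. The last inequalities therefore imply

$$(1-\tau)b_*\le b_n(1+b_*),\qquad(1-\tau)b_n\le b_*(1+b_*).$$

Note that $\tau\le b_n$ and $\tau=O(\epsilon_n^2)$. If $b_n\to0$, it follows that $b_*=b_n+O(b_n^2)$. If $\liminf b_n>0$, it follows that $\liminf b_*>0$. Parts (ii) and (iii) now follow from (i) and (6.10).

In (iv), uniqueness makes $\Sigma_*$ invariant under permutations. So $\Sigma_*=s\{(1-\varrho)I+\varrho\mathbf 1\mathbf 1^T\}$ for some $s$ and $\varrho$. On the two eigenspaces, (5.1) reads

$$s(1-\varrho)(1-\tau\varrho)=1-\rho,$$

$$s\{1+(q-1)\varrho\}\{1+\tau(q-1)\varrho\}=1+(q-1)\rho.$$

Dividing the second equation by the first shows that $0<\varrho\le\rho$. Dividing this ratio by $q$ shows, for $\gamma<\infty$, that every limit point of $\varrho$ solves the equation for $\rho_*$. Its left side is strictly increasing, so $\varrho\to\rho_*$. For $\gamma=\infty$, no positive limit point is possible. In both cases $s\to(1-\rho)/(1-\rho_*)$.

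Finally,

$$|\Sigma_{ij}-\Sigma_{*ij}|\le(e^{d(\Sigma,\Sigma_*)}-1)\,s$$

for all $i,j$, so (i) gives (iv). ∎

## 7 Discussion

Optimal spectral norm contraction for an unstructured covariance matrix does not require conjugacy. It holds for priors that are stable under rank-one perturbations and for the reference prior, and it survives the reweightings allowed by Assumption 3. For the reference prior it holds uniformly over all true covariance matrices. The LKJ prior shows that a smooth, apparently uninformative prior can still fail when $q$ is far smaller than $n$.

Assumption 3 is sufficient, and we do not claim that it is necessary. We have not optimized the constants. Our proofs also use the explicit Gaussian likelihood of the observed vectors. It remains to study random-effects and probit models, where the covariance matrix belongs to latent variables.

## References

Alvarez, I., Niemi, J. and Simpson, M. (2014). Bayesian inference for a covariance matrix. arXiv:1408.4050.

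Barnard, J., McCulloch, R. and Meng, X.-L. (2000). Modeling covariance matrices in terms of standard deviations and correlations, with application to shrinkage. *Statist. Sinica* 10, 1281–1311.

Berger, J. O., Sun, D. and Song, C. (2020). Bayesian analysis of the covariance matrix of a multivariate normal distribution with a new class of priors. *Ann. Statist.* 48, 2381–2403.

Daniels, M. J. and Pourahmadi, M. (2002). Bayesian analysis of covariance matrices and dynamic models for longitudinal data. *Biometrika* 89, 553–566.

Fazayeli, F. and Banerjee, A. (2016). The matrix generalized inverse Gaussian distribution: properties and applications. arXiv:1604.03463.

Forrester, P. J. (2010). *Log-Gases and Random Matrices*. Princeton University Press.

Gao, C. and Zhou, H. H. (2016). Bernstein–von Mises theorems for functionals of the covariance matrix. *Electron. J. Stat.* 10, 1751–1806. Section numbers refer to arXiv:1412.0313.

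Hansen, P. R. (2026). Correlation matrices in high dimensions: volume, spectrum, and extremes. arXiv:2608.04162.

Hoffmann, M., Rousseau, J. and Schmidt-Hieber, J. (2015). On adaptive posterior concentration rates. *Ann. Statist.* 43, 2259–2295.

Kim, S., Lee, K., Park, S. and Lee, J. (2025). Eigenstructure inference for high-dimensional covariance with generalized shrinkage inverse-Wishart prior. arXiv:2505.20668.

Lee, K. and Lee, J. (2018). Optimal Bayesian minimax rates for unconstrained large covariance matrices. *Bayesian Anal.* 13, 1215–1233.

Leonard, T. and Hsu, J. S. J. (1992). Bayesian inference for a covariance matrix. *Ann. Statist.* 20, 1669–1696.

Lewandowski, D., Kurowicka, D. and Joe, H. (2009). Generating random correlation matrices based on vines and extended onion method. *J. Multivariate Anal.* 100, 1989–2001.

Mulder, J. and Pericchi, L. R. (2018). The matrix-$F$ prior for estimating and testing covariance matrices. *Bayesian Anal.* 13, 1193–1214.

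Sarkar, P., Khare, K. and Ghosh, M. (2025). Posterior consistency in multi-response regression models with non-informative priors for the error covariance matrix in growing dimensions. *Bernoulli*. arXiv:2305.13743.

Thompson, A. C. (1963). On certain contraction mappings in a partially ordered vector space. *Proc. Amer. Math. Soc.* 14, 438–443.

Vershynin, R. (2012). Introduction to the non-asymptotic analysis of random matrices. In *Compressed Sensing*, 210–268. Cambridge University Press.

Wang, Z., Wu, Y. and Chu, H. (2018). On equivalence of the LKJ distribution and the restricted Wishart distribution. arXiv:1809.04746.

Yang, R. and Berger, J. O. (1994). Estimation of a covariance matrix using the reference prior. *Ann. Statist.* 22, 1195–1211.
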